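\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}

\title[A two-point proof of interior $C^2$ estimates]{A two-point proof of interior $C^2$ estimates for prescribed scalar curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the interior $C^2$ estimates of Guan and Qiu for the scalar curvature equation, the $\sigma_2$-Hessian equation, and isometrically immersed hypersurfaces of positive scalar curvature. All three follow from one maximum principle argument for the first order Taylor remainder of the solution. The equation is differentiated only once, and the right hand side need only be Lipschitz.
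\end{abstract}

\maketitle

\section{Introduction}

In his work on the Weyl problem, Heinz \cite{H} found that the second fundamental form of a positively curved surface in $\mathbb R^3$ can be estimated locally, with no information at the boundary. Guan and Qiu \cite{GQ} extended this to hypersurfaces of positive scalar curvature in every dimension $n\ge2$. The purpose of this paper is to give an elementary proof of their results. We begin with the geometric one. Throughout, hypersurfaces and solutions are of class $C^3$.

\begin{theorem}\label{iso}
Let $(M^n,g)$ be isometrically immersed in $\mathbb R^{n+1}$ as the graph of a function $u$ over $B_r\subset\mathbb R^n$, with scalar curvature $R_g>0$. Then its principal curvatures satisfy
\[
\sup_{B_{r/2}}|\kappa_i|\le C,
\]
where $C$ depends only on $n$, $r$, $\sup|Du|$, $\inf R_g$, $\sup|\Ric_g|$ and $\sup|\nabla R_g|$.
\end{theorem}

The last two quantities involve three derivatives of $g$, so they are controlled by the $C^4$ norm used in \cite{GQ}.

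\medskip

Behind Theorem \ref{iso} are the prescribed scalar curvature equation
\begin{equation}\label{curv}
\sigma_2(\kappa_1,\dots,\kappa_n)=f(X,\nu)>0,
\end{equation}
where $X$ is the position vector and $\nu$ the unit normal, and the Hessian equation
\begin{equation}\label{hess}
\sigma_2(D^2u)=f(x,u,Du)>0.
\end{equation}
Here $\sigma_k$ is the $k$-th elementary symmetric function. As in \cite{GQ}, we work with \emph{admissible} solutions, those with $\sigma_1>0$.

For $\sigma_k$ with $k\ge3$, interior estimates are ruled out by examples of Pogorelov \cite{P} and Urbas \cite{U}. For \eqref{hess} with $f=1$ they were proved by Warren--Yuan \cite{WY} for $n=3$, by Shankar--Yuan \cite{SY2} for $n=4$, and by Li--Wu \cite{LW} for all $n$; see \cite{MSY,M,SY1} for convex and semiconvex solutions. Hung--Liu--Trudinger \cite{HLT} then treated \eqref{hess} with Dini data by a three-point maximum principle. Less is known for \eqref{curv}. Qiu \cite{Q} settled the case $n=3$, and Qiu--Yan \cite{QY} the case $f=1$. For Lipschitz $f=f(x)$, integral proofs were given by Chen--Jian--Zhou \cite{CJZ} for convex graphs and by Liang \cite{L} for semiconvex graphs.

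\medskip

The estimates of Guan and Qiu hold for general $f$ in all dimensions. We prove them in the following form.

\begin{theorem}\label{thmcurv}
Let the graph of $u$ over $B_r$ be an admissible solution of \eqref{curv} with $\sigma_3(\kappa)\ge-A$ for some $A\ge0$. Then
\[
\sup_{B_{r/2}}|\kappa_i|\le C,
\]
where $C$ depends only on $n$, $r$, $A$, $\sup|Du|$, $\inf f$ and $\|f\|_{C^{0,1}}$.
\end{theorem}

\begin{theorem}\label{thmhess}
Let $u$ be an admissible solution of \eqref{hess} in $B_r$ with $\sigma_3(D^2u)\ge-A$ for some $A\ge0$. Then
\[
\sup_{B_{r/2}}|D^2u|\le C,
\]
where $C$ depends only on $n$, $r$, $A$, $\sup|Du|$, $\inf f$ and $\|f\|_{C^{0,1}}$.
\end{theorem}

Convex solutions satisfy these hypotheses with $A=0$. Thus the statements above contain Theorems 1--5 of \cite{GQ}, with the Lipschitz norm of $f$ in place of its $C^2$ norm. The bound on $\sigma_3$ is used only to obtain semiconvexity. We do not remove that restriction for \eqref{curv}.

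The proof in \cite{GQ} differentiates the equation twice, uses a sharp concavity inequality for the third order terms, and distinguishes three cases, separately for each equation. Ours needs no inequality for third order terms, no commutation formulas, no integral or Pogorelov estimate, and no division into cases. It treats both equations at once. We show that
\[
u(y)-u(x)-Du(x)\cdot(y-x)\le\varphi(|y-x|)+C|x|^2\,|y-x|
\]
for a suitable $\varphi$ vanishing to second order at $0$. Where this fails the most, the second derivative test produces a rank one enlargement $N$ of $D^2u(y)$. The equation at $x$ bounds the operator at $N$ from above, the equation at $y$ bounds it from below, and the two bounds are incompatible.

The closest earlier work is \cite{HLT}. Comparing several points, with a profile of logarithmic growth and an additive localization, is their idea, and our test function is a variant of the limit of theirs as the middle point tends to an endpoint. The introduction of \cite{HLT} also describes an earlier two-point argument of the same authors for the linearized Hessian equation, which we know only from that description. Localization at a single point appears in Lu--Yan \cite{LY} and Ren \cite{R}, and \cite{R} expresses the second variation as a matrix inequality with a rank one gain. These arguments concern Hessian equations. The height over a tangent plane is familiar as a two-point function from Andrews \cite{A}. What we add is the choice of $N$, for which
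\[
Du(y)-Du(x)=N(y-x)
\]
holds exactly. This identity disposes of the gradient dependence of the curvature operator in one line.

\medskip

Section 2 contains three algebraic lemmas. In Section 3 we prove the estimate for an equation that includes both \eqref{curv} and \eqref{hess}, and deduce Theorem \ref{thmhess}. Theorems \ref{thmcurv} and \ref{iso} are deduced in Section 4.

\section{Preliminaries}

All matrices are symmetric. We write $|S|$ for the operator norm, $S\cdot T=\tr(ST)$, $S_{ee}=Se\cdot e$, and $\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}$. The letters $c,C$ denote positive constants depending only on $n$ and a given number $K\ge1$.

Fix $\theta\in\{0,1\}$. For $p\in\mathbb R^n$ put
\[
W=\sqrt{1+\theta|p|^2},\qquad \gamma=(I+\theta\,p\otimes p)^{-1/2},\qquad Q(p,S)=W^2\sigma_2(\gamma S\gamma).
\]
The case $\theta=0$ corresponds to \eqref{hess}, and $\theta=1$ to \eqref{curv}. Note that $W^{-1}I\le\gamma\le I$. We call $S$ \emph{admissible at $p$} if $\gamma S\gamma\in\Gamma_2$. Let $F=(\partial Q/\partial S_{ij})$ and $Q_p=(\partial Q/\partial p_k)$. Since $Q$ is a quadratic form in $S$, we have $F\cdot S=2Q$.

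The first lemma collects standard properties of $\sigma_2$; \eqref{garding} is G\aa rding's inequality.

\begin{lemma}\label{ell}
Let $|p|\le K$, let $S$ be admissible at $p$ with $Q(p,S)\ge1/K$, and let $F=F(p,S)$. Then
\begin{gather}
F>0,\qquad \tr F\ge c\,(1+|S|),\label{trace}\\
F\cdot T\ge2\sqrt{Q(p,S)\,Q(p,T)}\quad\text{for all $T$ admissible at $p$.}\label{garding}
\end{gather}
If also $S\ge-KI$, then for every vector $w$ and unit vector $e$,
\begin{equation}\label{rankone}
Q(p,S+w\otimes w)\ge Q(p,S)+\frac{c\,(w\cdot e)^2}{\max\{1,S_{ee}\}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat S=\gamma S\gamma$ have eigenvalues $\lambda_i$ and trace $H$. Then
\[
F=W^2\gamma(HI-\hat S)\gamma,\qquad H=\big(\hat S\cdot\hat S+2\sigma_2(\hat S)\big)^{1/2}.
\]
So $H>|\lambda_i|$ and $H\ge c$, and \eqref{trace} follows since $\tr F\ge(n-1)H$. The same formula for the trace holds for $\hat T=\gamma T\gamma$. By the Cauchy--Schwarz inequality,
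\[
\tr\hat S\,\tr\hat T\ge\hat S\cdot\hat T+2\sqrt{\sigma_2(\hat S)\sigma_2(\hat T)},
\]
which is \eqref{garding}.

Now let $S\ge-KI$, so that $\lambda_i\ge-K$. The numbers $a_i=H-\lambda_i>0$ satisfy $a_i(a_i+2\lambda_i)=H^2-\lambda_i^2\ge c$. This gives $a_i(\lambda_i+K+1)\ge c$ when $a_i\le1$, and the same bound is obvious when $a_i>1$. Hence $F^{-1}\le C\big(S+(K+1)\gamma^{-2}\big)$, and
\[
(w\cdot e)^2\le(F^{-1}e\cdot e)(Fw\cdot w)\le C\max\{1,S_{ee}\}\,Fw\cdot w.
\]
Finally $Q(p,S+w\otimes w)=Q(p,S)+Fw\cdot w$, because $\sigma_2$ vanishes on matrices of rank one.
\end{proof}

It is well known that a semiconvex solution has at most one large eigenvalue (compare \cite{GQ,L,SY1}). This controls the dependence of $Q$ on $p$.

\begin{lemma}\label{one}
Let $|p|\le K$ and let $S$ have eigenvalues $s_1\ge\dots\ge s_n\ge-K$.
\begin{itemize}
\item[(i)] If $Q(p,S)\le K$, then $s_2\le C$.
\item[(ii)] If $s_2\le K$, then $|S\,Q_p(p,S)|\le C|S|$.
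\end{itemize}
\end{lemma}

\begin{proof}
Rotate coordinates so that $S=\diag(s_1,\dots,s_n)$. We have $\gamma^2=I-\theta W^{-2}p\otimes p$, and summing the principal $2\times2$ minors of $\gamma^2S$ gives
\[
Q(p,S)=\sum_{i<j}\Big(1+\theta\sum_{k\ne i,j}p_k^2\Big)s_is_j.
\]
For (i) we may assume $s_2\ge1$. Every product $s_is_j$ is at least $-Ks_1$, so $K\ge s_1s_2-Cs_1$ and $s_2\le C$. For (ii),
\[
s_k\frac{\partial Q}{\partial p_k}=2\theta p_k\sum_{i<j,\ i,j\ne k}s_is_js_k.
\]
The indices $i,j,k$ are distinct, so two factors in each product are bounded by $K$ in absolute value.
\end{proof}

The last lemma turns the hypotheses of our theorems into semiconvexity.

\begin{lemma}\label{semi}
Let $\lambda\in\Gamma_2$, $\lambda_j<0$ and $A\ge0$.
\begin{itemize}
\item[(i)] If $\sigma_3\ge-A$, then $\lambda_j^2\le\sigma_2+3A/\sqrt{2\sigma_2}$.
\item[(ii)] If $\lambda_j(\sigma_1-\lambda_j)\ge-A$, then $\lambda_j^2\le A$.
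\end{itemize}
\end{lemma}

\begin{proof}
From $\sigma_1^2=|\lambda|^2+2\sigma_2$ we get $\sigma_1>|\lambda_i|$ and $\sigma_1\ge\sqrt{2\sigma_2}$. So (i) follows from
\[
\sigma_1\lambda_j^2\le\sum_i(\sigma_1-\lambda_i)\lambda_i^2=\sigma_1\sigma_2-3\sigma_3.
\]
Part (ii) holds because $\lambda_j\sigma_1<0$.
\end{proof}

\section{Hessian Type Equation}

The following estimate covers both values of $\theta$.

\begin{theorem}\label{main}
Let $u\in C^3(\bar B_1)$, with $D^2u$ admissible at $Du$ everywhere, and put $q=Q(Du,D^2u)$. Suppose that on $\bar B_1$
\begin{gather}
|Du|\le K,\qquad D^2u\ge-KI,\qquad 1/K\le q\le K,\label{hyp}\\
|q(y)-q(x)|\le K\big(|y-x|+|Du(y)-Du(x)|\big).\label{lip}
\end{gather}
Then $|D^2u(0)|\le C(n,K)$.
\end{theorem}

\begin{proof}
Let $\beta\ge2$ be a large number, to be fixed in terms of $n$ and $K$. The constants $c,C,C_1$ below do not depend on $\beta$. Define $\omega(t)$ for $t\ge0$ by
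\[
t=\varepsilon\,\omega e^{\beta\omega},\qquad\text{where }\ \varepsilon^{-1}=\beta(1+4K\beta)e^{4K\beta}.
\]
Then $\omega$ is increasing and concave, $\omega(0)=0$, and $1/\omega'=\varepsilon(1+\beta\omega)e^{\beta\omega}$. Hence
\begin{equation}\label{profile}
t\omega'=\frac{\omega}{1+\beta\omega},\qquad\text{and}\qquad\omega'\ge\beta\ \text{ wherever }\omega\le4K.
\end{equation}
Put $\varphi(t)=\int_0^t\omega$ and $\psi(x)=8K|x|^2$. On $\bar B_1\times\bar B_1$ consider
\[
G=u(y)-u(x)-Du(x)\cdot(y-x)-\varphi(|y-x|)-|y-x|\,\psi(x).
\]
It suffices to show that $G\le0$. Indeed, taking $x=0$ and $y\to0$ then gives $D^2u(0)\le\omega'(0)I=\varepsilon^{-1}I$.

Suppose that $G$ has a positive maximum at $(x,y)$, and write $y=x+te$ with $t>0$ and $|e|=1$. Since $\varphi(t)\ge t\omega(t)/2$, we have
\[
0<G\le t\big(2K-\omega(t)/2-\psi(x)\big).
\]
Thus $|x|<1/2$ and $\omega(t)<4K$. By \eqref{profile}, $\omega'(t)\ge\beta$ and $t<\beta^{-2}$, so both points are interior. Set
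\[
U=D^2u(x),\qquad V=D^2u(y),\qquad \ell=\omega'(t),\qquad m=\frac{\omega(t)+\psi(x)}{t}.
\]
By \eqref{profile}, $m/\ell=tm/\omega(t)+\beta tm$. Therefore
\begin{equation}\label{gap}
\frac{m-\ell}{\ell}\ge\beta\,tm,\qquad m>\ell\ge\beta.
\end{equation}

\medskip
\noindent\textit{Step 1: the derivative tests.}
Regard $G$ as a function of $x$ and $z=y-x$. The conditions $D_zG=0$ and $D_xG=0$ give
\begin{equation}\label{first}
Du(y)-Du(x)=tm\,e,\qquad D(u_e+\psi)(x)=m\,e.
\end{equation}
Now freeze $e$, so that $G=u(x+te)-u(x)-t(u_e+\psi)(x)-\varphi(t)$ is a function of $(x,t)$. Put
\[
\tilde U=U+tD^2(u_e+\psi)(x),\qquad w=me-Ve.
\]
Then $G_{xx}=V-\tilde U$, $G_{tt}=V_{ee}-\ell$, and $G_{xt}=-w$ by \eqref{first}. So for all $\xi\in\mathbb R^n$ and $s\in\mathbb R$,
\begin{equation}\label{second}
(V-\tilde U)\xi\cdot\xi-2s\,w\cdot\xi+s^2(V_{ee}-\ell)\le0.
\end{equation}
In particular $V_{ee}\le\ell$, and $\tau:=w\cdot e=m-V_{ee}\ge m-\ell>0$. Using $V_{ee}-\ell\ge-\tau$ and taking $s=-w\cdot\xi/\tau$, we obtain
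\begin{equation}\label{N}
N:=V+\frac{w\otimes w}{\tau}\le\tilde U,\qquad Ne=Ve+w=me.
\end{equation}

\medskip
\noindent\textit{Step 2: the equation at $x$.}
Let $p=Du(x)$ and $F=F(p,U)$. Differentiate $q=Q(Du,D^2u)$ in the direction $e$. By \eqref{lip}, Lemma \ref{one} and \eqref{trace},
\[
F\cdot D^2u_e(x)=q_e(x)-Q_p(p,U)\cdot Ue\le C(1+|U|)\le C\tr F.
\]
Hence $F\cdot N\le F\cdot\tilde U\le2q(x)+C_1t\tr F$. In other words,
\[
F\cdot N_0\le2q(x),\qquad\text{where } N_0=N-C_1tI.
\]
As $N\ge V\ge-KI$ and $N$ has the eigenvalue $m$, we have $\tr(\gamma N_0\gamma)\ge cm-C$, which is positive for large $\beta$. So $N_0$ is admissible at $p$ unless $Q(p,N_0)\le0$. In view of \eqref{garding}, we always have
\begin{equation}\label{super}
Q(p,N_0)\le q(x).
\end{equation}

By Lemma \ref{one}(i), with $K+C_1$ in place of $K$, the second eigenvalue of $N_0$ is at most $C$. The same is then true of $N$, so $|N|=m$ for large $\beta$. Since $Q$ is quadratic in the matrix, replacing $N_0$ by $N$ in \eqref{super} costs at most $Ctm$. Next, $Du(y)-p=tNe$ by \eqref{first} and \eqref{N}. Lemma \ref{one}(ii) therefore gives, for some $\bar p$ on the segment from $p$ to $Du(y)$,
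\[
Q(Du(y),N)-Q(p,N)=t\,Q_p(\bar p,N)\cdot Ne\le Ctm.
\]
Finally $q(x)\le q(y)+Ctm$ by \eqref{lip} and \eqref{first}. Altogether,
\begin{equation}\label{upper}
Q(Du(y),N)\le q(y)+C\,tm.
\end{equation}

\medskip
\noindent\textit{Step 3: the equation at $y$.}
Apply \eqref{rankone} to $V$ and the vector $w/\sqrt\tau$. Since $\max\{1,V_{ee}\}\le\ell$ and $\tau\ge m-\ell$, \eqref{gap} yields
\[
Q(Du(y),N)\ge q(y)+\frac{c\,\tau}{\ell}\ge q(y)+c\beta\,tm.
\]
This contradicts \eqref{upper} once $\beta$ is large in terms of $n$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhess}]
Take $\theta=0$, so that $q=f(x,u,Du)$. Lemma \ref{semi}(i) bounds $D^2u$ from below. Thus \eqref{hyp} and \eqref{lip} hold on $B_r$, with $K$ depending only on the stated quantities. For $x_0\in B_{r/2}$ and $\rho=r/4$, the rescaling
\begin{equation}\label{scale}
u\mapsto\rho^{-1}u(x_0+\rho\,\cdot\,)
\end{equation}
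preserves the gradient, multiplies the Hessian by $\rho$, and multiplies $q$ by $\rho^2$. Theorem \ref{main} now bounds $D^2u(x_0)$.
\end{proof}

\begin{remark}
Although we do not need this, for $\theta=0$ the same test function works without the assumption $D^2u\ge-KI$. This recovers the estimate of \cite{HLT} for $C^3$ solutions with Lipschitz data. Taking $s=-\xi\cdot e$ in \eqref{second} gives $N\le\tilde U$ for the new matrix $N=\diag(2m-\ell,V')$, where $V'$ is the block of $V$ on $e^\perp$. Let $b=\tr V'>0$. From $b(b+2\ell)\ge(\tr V)^2-V_{ee}^2\ge2/K$ we get $b\ell\ge c$. Since $Q_p=0$ and $\tr N\ge m$, the proof of \eqref{super} still applies, and
\[
q(y)+\beta tm\,b\ell\le\sigma_2(V)+(m-\ell)b\le\sigma_2(N)\le q(y)+Ct(m+b).
\]
As $m+b\le Cm\,b\ell$, this is impossible for large $\beta$. So $D^2u(0)\le\varepsilon^{-1}I$, and $\Delta u>0$ gives the lower bound.
\end{remark}

\section{Scalar Curvature Equation}

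Now take $\theta=1$. Let $M$ be the graph of $u$ over $B_r$, with $\kappa\in\Gamma_2$. After a reflection in the last coordinate if necessary, its normal, metric and second fundamental form are
\[
\nu=\frac{(Du,-1)}{W},\qquad g=I+Du\otimes Du=\gamma^{-2},\qquad h=\frac{D^2u}{W},
\]
with $W$ and $\gamma$ evaluated at $p=Du$. The principal curvatures are the eigenvalues of $W^{-1}\gamma D^2u\,\gamma$. Hence $D^2u$ is admissible at $Du$, and
\begin{equation}\label{graph}
q=Q(Du,D^2u)=(1+|Du|^2)^2\,\sigma_2(\kappa).
\end{equation}
Since $Du$ is bounded, a lower or upper bound for the $\kappa_i$ is equivalent to one for $D^2u$.

\begin{proof}[Proof of Theorem \ref{thmcurv}]
Lemma \ref{semi}(i) bounds the $\kappa_i$, and so $D^2u$, from below. By \eqref{graph}, $q=(1+|Du|^2)^2f(X,\nu)$, where $X=(x,u(x))$ is Lipschitz in $x$ and $\nu$ is Lipschitz in $Du$. So \eqref{hyp} and \eqref{lip} hold with $K$ depending only on the stated quantities. Rescale by \eqref{scale} and apply Theorem \ref{main}.
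\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
In a principal frame the Gauss equation gives
\[
R_g=2\sigma_2(\kappa),\qquad \Ric_{jj}=\kappa_j\big(\sigma_1(\kappa)-\kappa_j\big).
\]
Since $\sigma_1(\kappa)^2\ge R_g>0$, we can orient $M$ so that $\kappa\in\Gamma_2$. Lemma \ref{semi}(ii) then bounds the $\kappa_i$ from below. As a function on $B_r$, the scalar curvature is bounded and satisfies $|DR_g|\le W|\nabla R_g|$. Thus \eqref{hyp} and \eqref{lip} hold for $q=\frac12(1+|Du|^2)^2R_g$, and Theorem \ref{main} applies after the rescaling \eqref{scale}.
\end{proof}

\end{document}
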